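\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\bG{{\mathbb G}}\def\fG{{\mathfrak G}}\def\fq{{\mathfrak q}}
\def\cG{{\mathcal G}}\def\cO{{\mathcal O}}\def\cK{{\mathcal K}}\def\cC{{\mathcal C}}
\def\Gal{{\rm Gal}}\def\Hom{{\rm Hom}}\def\Res{{\rm Res}}\def\Nm{{\rm N}}

\title{On the descent of affine group schemes to $\F_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Connes and Consani proved that Chevalley group schemes are varieties over $\F_{1^2}$, and L\'opez Pe\~na and Lorscheid replaced $\F_{1^2}$ by $\F_1$. We determine the connected linear algebraic groups over $\Q$ all of whose smooth affine models over $\Z$ with connected fibres are varieties over $\F_1$ in this sense. They are exactly the groups which do not have both an $\R$-split and an $\R$-anisotropic torus as non-trivial quotients. In particular every reductive group scheme over $\Z$, split or not, is a variety over $\F_1$.
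\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

J.~Tits proposed to view the Weyl group of a Chevalley group as its group of points over a field of characteristic one (\cite{Tits}). C.~Soul\'e later defined varieties over such a field $\F_1$, and asked whether Chevalley group schemes are examples (\cite{Soule}). In the form given to it by A.~Connes and C.~Consani, the definition requires a scheme over $\Z$ to be determined by its complex fibre and by a finite supply of points in each group ring $\Z[D]$, where $D$ is a finite abelian group. Their main theorem states that Chevalley group schemes are varieties over $\F_{1^2}$ (\cite{CC}, Theorem 4.10).

The strongest result in this direction known to us is due to J.~L\'opez Pe\~na and O.~Lorscheid (\cite{LL}). They show that every affine variety which decomposes into split tori is a variety over $\F_1$, and that Chevalley schemes have such a decomposition. Both proofs take their points from the Bruhat cells. No such parametrization is available for a general group scheme, which may be anisotropic or have bad reduction. This leaves two questions.\smallskip

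\noindent$\bullet$~Which smooth affine group schemes over $\Z$ are varieties over $\F_1$?\smallskip

\noindent$\bullet$~When is the group law defined over $\F_1$ as well?\smallskip

Let $G$ be a connected linear algebraic group over $\Q$. By a \emph{model} of $G$ we mean a smooth affine group scheme over $\Z$ with connected fibres and generic fibre $G$. Our main result (Theorem~\ref{main}) is the following.\smallskip

\emph{Every model of $G$ is a variety over $\F_1$ if and only if $G$ does not have both a non-trivial $\R$-split torus and a non-trivial $\R$-anisotropic torus among its quotients.}\smallskip

This covers all reductive group schemes over $\Z$, and all models of semisimple, unipotent, split or unitary groups, however bad their reduction. The simplest exception is a model of the multiplicative group of an imaginary quadratic field. The answer to the second question is that the group law can descend only for tori (Proposition~\ref{law}). The case of ${\rm SL}_2$ is in \cite{LL}. The positive results of \cite{Lo} for split groups use a different notion of morphism.

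In \S\ref{sec2} we reduce the first question to the density, modulo each prime, of certain cyclotomic points. In \S\ref{sec3} we show that complex conjugation can prevent this density. The most delicate part is \S\ref{sec4}, where we construct units of a torus over abelian fields, with a prescribed value at one prime and trivial at the ramified primes. This is a capitulation problem. For ideal classes of totally real fields it was solved by M.~Kurihara and S.~Bosca, following G.~Gras, and for their tame ray classes by J.-F.~Jaulent (\cite{Gras}, \cite{Ku}, \cite{Bosca}, \cite{Ja}). We borrow Bosca's idea of making an auxiliary prime highly ramified and bounding the ambiguous classes. We choose these primes as in the theory of Euler systems (\cite{Rubin}). Further arguments are needed here, because the moduli are wild, the fields are not totally real, and there are congruences at the auxiliary primes themselves. In \S\ref{sec5} we lift the units to $G$, by a variant of strong approximation with Brauer--Manin obstruction (cf.\ \cite{De}), and prove the theorem. The group law is treated in \S\ref{sec6}.

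\section{Varieties over $\F_1$}\label{sec2}

In this section we recall the definitions of \cite{CC} and derive a criterion for descent. Throughout, $\fG$ is a model of $G$. Its coordinate ring $\Z[\fG]$ is a Noetherian domain. Models always exist: take the closure of $G$ in some ${\rm GL}_{n,\Z}$, apply group smoothening, and dilate the identity in the disconnected fibres (\cite{BLR}, \S\S3.2 and 7.1).

\subsection{Gadgets}
A \emph{gadget} $X$ consists of a functor $\underline X$ from finite abelian groups to sets, a complex variety $X_\C$, and a natural transformation $\underline X(D)\to X_\C(\C[D])$. It is \emph{finite} if all the sets $\underline X(D)$ are finite. A morphism is a natural transformation together with a compatible morphism of complex varieties. It is an \emph{immersion} if the first is injective and the second is an embedding. An affine variety $V$ over $\Z$ gives a gadget $\cG(V)$, with points $V(\Z[D])$ and complex variety $V_\C$.

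\begin{defn}[\cite{CC}, Definition 2.8]
An affine variety over $\F_1$ is a finite gadget $X$, with values in $\Z_{\ge0}$-graded sets, which admits an immersion $i:X\to\cG(X_\Z)$ with the following property. Every morphism $X\to\cG(V)$, with $V$ affine, equals $\cG(\varphi)\circ i$ for a unique morphism $\varphi:X_\Z\to V$.
\end{defn}

We then say that $X_\Z$ \emph{descends to $\F_1$}.

\begin{lem}\label{nec}
Suppose that $\fG=X_\Z$. If $f\in\Z[\fG]\otimes\Q$ maps $\underline X(D)$ into $\Z[D]$ for every $D$, then $f\in\Z[\fG]$.
\end{lem}

\proof The function $f$ defines a morphism $X\to\cG(\A^1)$, which is induced by some $f'\in\Z[\fG]$. A non-zero multiple of $f-f'$ lies in $\Z[\fG]$ and induces the zero morphism. By uniqueness it vanishes. \endproof

\subsection{A criterion for descent}
We say that $x\in\fG(\Z[D])$ has \emph{depth} $m$ if every homomorphism $D\to D'$ with $|D'|\le m$ sends $x$ to $1$. Let $H_m(p)\subset\fG(\overline\F_p)$ be the set of images of such points under all ring homomorphisms $\Z[D]\to\overline\F_p$, for all $D$. It is stable under Frobenius. It is a subgroup, since two points can be multiplied over $\Z[D_1\times D_2]$.

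\begin{prop}\label{crit}
If $H_m(p)$ is Zariski dense in $\fG_{\overline\F_p}$ for all $m$ and $p$, then $\fG$ descends to $\F_1$.
\end{prop}

\proof Enumerate the pairs $(p_i,f_i)$, where $p_i$ is a prime and $f_i\in\Z[\fG]\smallsetminus p_i\Z[\fG]$. The fibres of $\fG$ are reduced, so there is $x_i\in\fG(\Z[D_i])$ of depth $i$ with $f_i(x_i)\notin p_i\Z[D_i]$. Put $X_\C=G_\C$ and
\[
\underline X(D)=\{1\}\cup\{\phi(x_i)\mid i\ge1,\ \phi\in\Hom(D_i,D)\},
\]
placed in degree $0$. Only the indices $i<|D|$ contribute, so $X$ is a finite subgadget of $\cG(\fG)$.

Let $f\in\Z[\fG]\otimes\C$ satisfy $f(x_i)\in\Z[D_i]$ for all $i$. We claim that $f\in\Z[\fG]$. Write $f=g_0+\sum_{j\ge1}c_jg_j$, with $g_j\in\Z[\fG]\otimes\Q$ and $1,c_1,c_2,\dots$ linearly independent over $\Q$. For $j\ge1$ the function $g_j$ vanishes at every $x_i$. An element of $\Z[\fG]$ with this property is divisible by every power of every prime, so it is zero. Now write $g_0=g/n$ with $g\in\Z[\fG]$ and $n\geq1$ minimal. If a prime $p$ divided $n$, the pair $(p,g)$ would be in our list, although $g(x_i)\in p\Z[D_i]$ for all $i$. This proves the claim.

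By the claim, the complex part of a morphism $X\to\cG(V)$ comes from a morphism $\varphi:\fG\to V$, which is unique by flatness. Since $\Z[D]\to\C[D]$ is injective, $\varphi$ also induces the given natural transformation. \endproof

\subsection{Cyclotomic points}
Let $\fG(n)$ be the group of points of $\fG(\Z[\zeta_n])$ congruent to $1$ modulo $n$.

\begin{lem}\label{cyc}
If $n>m$ and $p\nmid n$, every ring homomorphism $\Z[\zeta_n]\to\overline\F_p$ maps $\fG(n)$ into $H_m(p)$.
\end{lem}

\proof Write $t^n-1=\Phi_n\Psi_n$, where $\Phi_n$ is the cyclotomic polynomial. The ring $\Z[\Z/n\Z]$ is the fibre product of $\Z[\zeta_n]$ and $\Z[t]/(\Psi_n)$ over $\Z[t]/(\Phi_n,\Psi_n)$. Differentiating $t^n-1$ shows that $n$ vanishes in the last ring. For $g\in\fG(n)$, the pair $(g,1)$ is therefore a point of $\fG(\Z[\Z/n\Z])$. Every non-injective homomorphism $\Z/n\Z\to D'$ induces a ring map which kills $\Psi_n$. Hence this point has depth $m$. \endproof

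\section{An obstruction}\label{sec3}

Let $c$ denote complex conjugation. A torus over $\Q$ is $\R$-split if $c$ acts by $+1$ on its characters, and $\R$-anisotropic if $c$ acts by $-1$. The following proposition applies for instance to $\Res_{k/\Q}\bG_m$ with $k$ imaginary quadratic.

\begin{prop}\label{obs}
If $G$ has non-trivial quotient tori of both kinds, some model of $G$ does not descend to $\F_1$.
\end{prop}

\proof Let $K$ be the compositum of the splitting fields of the two tori. Then $c$ is central in $\Gal(K/\Q)$. Let $\lambda$ be the product of a non-trivial character of each torus, and put $\lambda'=c\lambda$. The characters $\lambda,\lambda'$ are independent.

Take a model $\fG_0$, and an odd prime $p$ with an embedding $K\subset\Q_p$, so large that $(\lambda,\lambda')$ extends to a smooth homomorphism $\fG_{0,\Z_p}\to\bG_m^2$. Dilate the identity in the fibre at $p$. The new fibre is a vector group, on which $(\lambda-1)/p$ and $(\lambda'-1)/p$ are independent linear forms. Then dilate the kernel of the first form. We obtain a model $\fG$ whose fibre at $p$ maps onto that kernel (\cite{BLR}, \S3.2). On $\fG_{\Z_p}$ we have $\lambda\equiv1 \bmod p^2$ and $\lambda'\equiv1\bmod p$, while $(\lambda'-1)/p$ is non-zero modulo $p$. Choose $f\in\Z[\fG]$ congruent to $(\lambda'-1)/p$ modulo $p$.

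Let $x\in\fG(\Z[D])$, and let $\iota$ be the automorphism of $K[D]$ induced by $g\mapsto g^{-1}$. Put $u=\lambda(x)$ and $u^*=\iota(\lambda'(x))$. Every homomorphism $K[D]\to\C$ sends $u$ to an algebraic unit and $u^*$ to the complex conjugate of that unit. By Kronecker's theorem, $u/u^*$ has finite order. It also lies in the torsion-free group $1+p\Z_p[D]$, so $u=u^*$. Thus $\lambda'(x)\equiv1\bmod p^2$, that is, $f(x)\in p\Z[D]$. Now Lemma~\ref{nec}, applied to $f/p$, shows that $\fG$ does not descend. \endproof

\section{Units of tori}\label{sec4}

In this section we prove the approximation result on which the main theorem rests. It is independent of the preceding sections.

\subsection{Notation and statement}
Fix a finite Galois extension $K\subset\C$ of $\Q$ with group $\Delta$, and primes $p$ and $\ell$, possibly equal. Fix an odd prime $r\nmid\ell|\Delta|$ modulo which $\ell$ has odd order. Let $F_0$ be a cyclic field of degree $r$, whose conductor is a prime $q_0\ne p,\ell$ unramified in $K$. Let $\delta$ generate $\Gal(F_0/\Q)$, and put $K_0=KF_0$. Then $\Gal(K_0/\Q)=\Delta\times\langle\delta\rangle$ and $c\in\Delta$.

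Fix a non-trivial $\ell$-adic character $\chi$ of $\langle\delta\rangle$, and put $\cO=\Z_\ell[\chi]$ and $\Lambda=\cO[\Delta]$. The \emph{$\chi$-part} of a $\Z_\ell[\delta]$-module is the summand on which $\delta$ acts through the $\Q_\ell$-conjugates of $\chi$. By our assumption on $r$, the character $\chi^{-1}$ is not one of these conjugates.

A field $F$ is \emph{admissible} if it is real abelian of $\ell$-power degree, $p$ splits completely in it, and it is unramified at $\ell$ and at the primes ramified in $K_0$. For $L=K_0F$ we use the following modules, all written \emph{additively}:\smallskip

\noindent$-$~$M(L)$, the $\chi$-part of $L^*\otimes\Z_\ell$;

\noindent$-$~$E(L)$, the $\chi$-part of $O_L^*\otimes\Z_\ell$;

\noindent$-$~$B_v(L)$, the $\chi$-part of the pro-$\ell$ part of $(O_L\otimes\Z_v)^*$, for a prime number $v$. It is finite if $v\neq\ell$.\smallskip

Let $T$ be a torus over $\Q$ split by $K$, with cocharacter lattice $Y$, and put $Y_\cO=Y\otimes\cO$. Set $M(T,F)=(Y\otimes M(K_0F))^\Delta$, and define $E(T,F)$ and $B_v(T,F)$ likewise. These are the $\chi$-parts of the corresponding groups of points of $T$ over $F_0F$. For $y\in Y_\cO$ and $x$ in a $\Lambda$-module, put
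\[
[y,x]=\sum_{g\in\Delta}gy\otimes_\cO gx .
\]
Then $[y,\theta x]=[\theta^*y,x]$, where $\theta\mapsto\theta^*$ is the $\cO$-linear anti-involution of $\Lambda$ given by $g\mapsto g^{-1}$.

The torus $T$ has no non-trivial $\R$-anisotropic quotient exactly when the $\Q[\Delta]$-module $Y\otimes\Q$ is generated by vectors fixed by $c$.

\begin{prop}\label{units}
Suppose that $T$ has no non-trivial $\R$-anisotropic quotient. Let $\Sigma$ be a finite set of primes other than $p$ and $\ell$. Let $y\in Y_\cO$, $b\in B_p(K_0)$ and $s\ge1$. There are an admissible field $F$, unramified at $\Sigma$, and $e\in E(T,F)$ such that
\begin{enumerate}
\item $e\equiv[y,b]$ modulo $\ell^sB_p(T,F)$;
\item $e=0$ in $B_v(T,F)$ for every $v$ which lies in $\Sigma$ or ramifies in $F$.
\end{enumerate}
\end{prop}

\subsection{Auxiliary primes}
Let $q\equiv1\bmod\ell^n$ split completely in $K_0$, and let $\fq$ be a prime above it. An isomorphism $\F_q^*\otimes\Z/\ell^n\cong\Z/\ell^n$, together with $\fq$, gives a map
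\[
\phi_\fq:B_q(K_0)\longrightarrow B_q(K_0)/\ell^n\cong\Lambda/\ell^n .
\]

\begin{lem}\label{cheb}
Let $\Sigma,b,s$ be as above, let $F$ be admissible, and let $n\ge1$. Let $W\subset M(K_0)$ be the module of $\Sigma$-units, and let $\phi:W\to\Lambda/\ell^n$ be $\Lambda$-linear. There are infinitely many $\fq\mid q$ such that
\begin{enumerate}
\item[(a)] $q$ splits completely in $K_0F(\mu_{\ell^{n+1}})$, and $p$ and the primes of $\Sigma$ are $\ell^n$-th powers modulo $q$;
\item[(b)] the $\chi$-part of $\fq$ is the divisor of some $\varpi\in M(K_0)$ which is congruent to $b$ modulo $\ell^sB_p(K_0)$ and is zero in $B_v(K_0)$ for $v\in\Sigma$;
\item[(c)] $\phi_\fq=\phi$ on $W$, for a suitable choice of the isomorphism above.
\end{enumerate}
\end{lem}

\proof Condition (a) says that $q$ splits completely in a certain Galois extension $K_1\supset K_0$ of $\Q$. It is the compositum of $F_0$ with a Galois field whose ramification index at $q_0$ is a power of $\ell$. Hence $\delta$ extends to a central element of $\Gal(K_1/\Q)$ which fixes $\mu_{\ell^n}$.

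Condition (b) prescribes the Frobenius of $\fq$ in the $\chi$-part $H$ of a ray class field of $K_0$. Since $\delta$ acts trivially on $\Gal(K_1/K_0)$, we have $H\cap K_1=K_0$.

Equivariant maps $W\to\Lambda/\ell^n$ correspond to $\Z_\ell$-linear maps $W\to\Z/\ell^n$. So (c) prescribes the Frobenius in the Kummer extension $K_2=K_1(W^{1/\ell^n})$. The module $W$ is saturated in $M(K_0)$. The kernel of $K_0^*\otimes\Z/\ell^n\to K_1^*\otimes\Z/\ell^n$ is $H^1(K_1/K_0,\mu_{\ell^n})$, on which $\delta$ acts trivially. Therefore $\Gal(K_2/K_1)$ is the whole of $\Hom(W,\mu_{\ell^n})$, and $\delta$ acts on it through $\chi^{-1}$. Thus $K_2\cap HK_1=K_1$, and Chebotarev's theorem applies. \endproof

\subsection{Ambiguous classes}
Let $\ell^h$ be the order of the $\chi$-part of the class group of $K_0$. Two elements are \emph{congruent at $q$} if they have the same image in $(L_w^*/U^1_w)\otimes\Z_\ell$ for all $w\mid q$, where $U_w^1$ is the group of principal units.

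\begin{lem}\label{key}
Let $n>s$, and let $\fq$ and $\varpi$ satisfy {\rm(a)} and {\rm(b)}. There are an admissible field $F$ and an element $J\in1+\ell^s\Lambda$ with the following properties.
\begin{enumerate}
\item The primes of $\Sigma$ split completely in $F$, and $F$ has only one prime above $q$.
\item $F$ ramifies only at $q$ and at one prime $q^\circ$, and $B_{q^\circ}(K_0F')=0$ for every admissible $F'$.
\item For every $\epsilon\in E(K_0)$ and every lift $\theta\in\Lambda$ of $\phi_\fq(\epsilon)$, there is a $q$-unit $\beta\in M(K_0F)$ such that $\ell^n\beta$ is congruent at $q$ to $\ell^{s+h+1}\theta J\varpi$.
\end{enumerate}
\end{lem}

\proof Choose $q^\circ\equiv1\bmod\ell^{n+1}$ with Frobenius $\delta$ in $K_0$, such that $p$ and the primes of $\Sigma$ are $\ell^n$-th powers modulo $q^\circ$, and $q$ is not an $\ell$-th power modulo $q^\circ$. Ramification at $q_0$ and at $q$ shows that these conditions are compatible.

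If $F'$ is admissible, $\delta$ fixes each prime of $K_0F'$ above $q^\circ$, because $r\nmid[KF':\Q]$. It acts on the $\ell$-part of the residual multiplicative group through a power of $q^\circ\equiv1\bmod\ell$. Having order prime to $\ell$, it acts trivially. So the local multiplicative group at $q^\circ$ has no $\chi$-part.

Let $\psi^\circ$ and $\psi$ be surjections $\Gal(\overline\Q/\Q)\to\Z/\ell^n$ of conductors $q^\circ$ and $q$, with $\psi^\circ({\rm Frob}_q)=1$. For $t\in\{0,\ell^s\}$ let $F^{(t)}$ be the cyclic field of degree $\ell^n$ cut out by $\psi^\circ+t\psi$. Let $F$ be the compositum of these two fields. The prime $q$ is inert in $F^{(0)}$ and totally ramified in $F/F^{(0)}$. This gives (1) and (2).

Fix $t$, and put $L=K_0F^{(t)}$ and $\Gamma=\Gal(L/K_0)=\langle\sigma\rangle$. The norm residue symbols at the primes above $q$ define a $\Lambda$-linear map $R_t$ with values in $\Lambda/\ell^n$. If $\psi$ is suitably normalized, then
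\begin{equation}\label{symb}
R_t(\epsilon+\eta\varpi)=\eta(1+tZ)-t\phi_\fq(\epsilon)\qquad(\epsilon\in E(K_0),\ \eta\in\Lambda)
\end{equation}
for some $Z\in\Lambda$ independent of $t$. Indeed $\psi^\circ$ contributes the valuation, and $Z$ lifts the symbol of $\varpi$ for $\psi$. In particular $R_t$ maps the $q$-units onto $\Lambda/\ell^n$.

Let $\cC$ be the $\chi$-part of the class group of $O_L[1/q]$. We claim that $|\cC^\Gamma|\le\ell^h$. Since $\Gamma$ is cyclic, the class field of $\cC_\Gamma$ is abelian over $K_0$. Decomposing under $\delta$, we write it as $LK'$, with $\Gal(K'/K_0)=\cC_\Gamma$. The extension $K'/K_0$ is unramified outside $q$, because there is no $\chi$-part at $q^\circ$. At $q$, its reciprocity map kills the local norms from $L$. By global reciprocity it also kills the image of the $q$-units. By \eqref{symb} these two subgroups generate the $\chi$-part of the local group. So $K'/K_0$ is unramified everywhere, and $|\cC^\Gamma|=|\cC_\Gamma|\le\ell^h$.

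Put $J=(1+\ell^sZ)^{-1}$ and $\gamma_t=\epsilon+t\theta J\varpi$. Then $R_t(\gamma_t)=0$, so $\gamma_t$ is a local norm everywhere. By Hasse's theorem $\gamma_t=\Nm\beta'$ with $\beta'\in M(L)$. Away from $q$ the divisor of $\beta'$ has norm zero, so it equals $(\sigma-1)\mathfrak a$ for some $\mathfrak a$. The class of $\mathfrak a$ lies in $\cC^\Gamma$. Hence $\ell^h\mathfrak a$ is, away from $q$, the divisor of some $\beta''$. The element $\beta_t=\ell^h\beta'-(\sigma-1)\beta''$ is then a $q$-unit of norm $\ell^h\gamma_t$.

Finally, fix $w\mid q$, which is stable under $\Gamma$, and compute in $(L_w^*/U_w^1)\otimes\Z_\ell$. The element $z=(\sigma-1)\beta_t$ has norm zero and lies in the cyclic group of residual units. On that group $\sigma$ acts by an integer congruent to $1$ modulo $\ell^{n+1}$, so the norm is $\ell^n$ times a unit. Thus $\ell^nz=0$ and $\sigma z=z$. It follows that
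\[
\Nm\beta_t=\ell^n\beta_t+\tbinom{\ell^n}{2}z,\qquad\text{hence}\qquad\ell\,\Nm\beta_t=\ell^{n+1}\beta_t .
\]
The element $\beta=\ell(\beta_{\ell^s}-\beta_0)$ satisfies (3). \endproof

\subsection{Proof of Proposition \ref{units}}
We first assume that $Y\otimes\Q$ is generated by a single vector $y_0\in Y$ fixed by $c$.\smallskip

\noindent\emph{Step 1. Units whose residue at $q$ has bounded order.}
By the Dirichlet--Herbrand theorem, $E(K_0)\otimes\Q\cong\Lambda(1+c)\otimes\Q$. So some $\Lambda$-linear map $E(K_0)\to\Lambda$ sends some unit $\epsilon$ to $1+c$ times a power of $\ell$. We may compose it with right multiplication by any element of $\Lambda$. Since $\Lambda y_0$ has finite index in $Y_\cO$, we obtain an integer $k\geq0$ with the following property. For each $x\in Y_\cO$ there is a $\Lambda$-linear map $\phi_x:E(K_0)\to\Lambda$ with
\[
\phi_x(\epsilon)^*y_0=\ell^kx .
\]
Put $j=s+h+1+k$. Let $n>j$, and let $\fq$ be given by Lemma~\ref{cheb}, with $\phi$ extending $\phi_x$ modulo $\ell^n$. Apply Lemma~\ref{key} with $\theta=\phi_x(\epsilon)$, and put $x'=J^*x$. Then $[y_0,\theta J\varpi]=\ell^k[x',\varpi]$. Hence the $q$-unit
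\begin{equation}\label{unit}
u=[x',\varpi]-\ell^{n-j}[y_0,\beta],\qquad x'\equiv x\bmod\ell^s,
\end{equation}
is such that $\ell^ju$ is congruent to $0$ at $q$. So $u\in E(T,F)$, and its image in $B_q(T,F)$ is killed by $\ell^j$. Note that $j$ does not depend on $n$, $\Sigma$ or $q$.\smallskip

\noindent\emph{Step 2. Correcting units.}
Let $x_1,\dots,x_d$ be a basis of $Y$. Apply Step 1 to each $x_i$, with $n=2j$ and with distinct primes $q_i$. We obtain an admissible field $F'$, unramified at $\Sigma$, and units
\[
u_i\in E(T,F'),\qquad u_i\equiv[x_i',\varpi_i]\bmod\ell^jM(T,F').
\]
The $x_i'$ form a basis of $Y_\cO$. Let $\Sigma'$ be the union of $\Sigma$ and the set of primes ramified in $F'$.\smallskip

\noindent\emph{Step 3. Conclusion in the special case.}
Apply Lemma~\ref{cheb} to $\Sigma'$, $b$, $F'$ and a large $n$. We take $\phi=\phi_y$ on $E(K_0)$ and $\phi(\varpi_i)=1$ for all $i$. Such a $\phi$ exists, because $E(K_0)\oplus\bigoplus_i\Lambda\varpi_i$ is a direct summand of the $\Z_\ell$-module of $\Sigma'$-units. Let $u\in E(T,F)$ be the unit \eqref{unit} for $x=y$.

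We have $B_q(T,\Q)\cong Y_\cO/(q-1)$, and the elements $[x_i',\varpi_i]$ generate this module, by the choice of $\phi$. Put $z_i=\frac{q-1}{\ell^j}u_i$. Since $q$ splits completely in $K_0F'$, the group $B_q(T,F')$ is killed by $q-1$. So the image of $z_i$ in it is $\frac{q-1}{\ell^j}[x_i',\varpi_i]$, and these images generate the $\ell^j$-torsion of $B_q(T,\Q)$. This is also the $\ell^j$-torsion of $B_q(T,F)$, since $F$ has a single prime above $q$ and $\mu_{\ell^j}\subset\F_q$. Hence there are $c_i\in\cO$ for which
\[
e=u-\sum_ic_iz_i\in E(T,FF')
\]
vanishes at $q$. It vanishes at $q^\circ$ by Lemma~\ref{key}(2).

Let $v\in\Sigma'$. Then $[y',\varpi]$ vanishes at $v$. As $v$ splits completely in $F$, the exponent of $B_v(T,F)$ is independent of $n$, and so is that of $B_v(T,F')$. The remaining terms of $e$ are multiples of $\ell^{n-j}$, so they vanish at $v$ when $n$ is large. At $p$ we get $e\equiv[y',\varpi]\equiv[y,b]$ modulo $\ell^s$, once $n\ge j+s$. The field $FF'$ and the unit $e$ are as required.\smallskip

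\noindent\emph{Step 4. The general case.}
Choose vectors $y^{(i)}\in Y$, finitely many, which are fixed by $c$ and generate $Y\otimes\Q$. Write $\ell^wy=\sum_i\theta_iy^{(i)}$ with $w\ge0$ and $\theta_i\in\Lambda$. Choose admissible cyclic fields $F_i$ of degree $\ell^{s+w}$, with distinct prime conductors outside $\Sigma$. Let $F'$ be their compositum, with group $\Gamma'=\prod\Gamma_i$. Let $\nu_i\in\Z[\Gamma']$ be the sum of the elements of $\Gamma_i$, and put
\[
\nu=\prod_i\nu_i,\qquad e_i=\nu-\ell^{s+w}\prod_{l\ne i}\nu_l .
\]
The $e_i$ are non-zero multiples of orthogonal idempotents. The torus $\Res_{F'/\Q}T$ has cocharacter lattice $Y\otimes\Z[\Gamma']$. Let $T'$ be the subtorus whose rational cocharacters are generated over $\Q[\Delta\times\Gamma']$ by the vector $\sum_i y^{(i)}\otimes e_i$, which is fixed by $c$. Its lattice is saturated and contains each $y^{(i)}\otimes e_i$. Therefore
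\[
\tilde y=\ell^{-w}\sum_i\theta_iy^{(i)}\otimes e_i=y\otimes\nu-\ell^s\sum_i\theta_iy^{(i)}\otimes\prod_{l\ne i}\nu_l
\]
is a cocharacter of $T'$ with coefficients in $\cO$. Choose $\tilde b\in B_p(K_0F')$ of norm $b$, which is possible as $p$ splits in $F'$. Then $[y\otimes\nu,\tilde b]$ is the image of $[y,b]$ in $B_p(T,F')$. So $[\tilde y,\tilde b]\equiv[y,b]$ modulo $\ell^s$. Apply the special case to $KF'$, $T'$, $\tilde y$ and $\tilde b$, after adding the conductors of the $F_i$ to $\Sigma$. It gives a unit in $E(T',F)\subset E(T,F'F)$ with the required properties. \qed

\subsection{Local units}

\begin{lem}\label{loc}
Suppose that $p$ is inert in $F_0$, and that either $\ell\nmid p|\Delta|$, or $\ell=p$ and $r\nmid p-1$. Then every element of $B_p(T,\Q)$ has the form $[y,b]$.
\end{lem}

\proof It suffices to show that $B_p(K_0)$ is generated by one element $b$ over $\Lambda$ and is cohomologically trivial for $\Delta$. For then the norm maps $Y\otimes B_p(K_0)$ onto its invariants. In the first case both facts are clear, as the multiplicative group of a finite field is cyclic.

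In the second case, let $w\mid p$ be a prime of $K_0$. Its decomposition group has the form $\Delta_w\times\langle\delta\rangle$. The module $B_p(K_0)$ is induced from the $\chi$-part $B$ of $U^1_w$. For $\Delta'\subset\Delta_w$, Tate's isomorphism $\hat H^i(\Delta',K_{0,w}^*)\cong\hat H^{i-2}(\Delta',\Z)$ shows that $\delta$ acts trivially on these groups. It also acts trivially on the valuation, and on the roots of unity of $p$-power order. So $B$ is cohomologically trivial and torsion-free, hence projective over $\cO[\Delta_w]$ (\cite{SeL}, Chapter IX). By the logarithm and the normal basis theorem, $B\otimes\Q$ is free of rank one. A projective module over $\cO[\Delta_w]$ is determined by its tensor product with $\Q$ (\cite{SeR}, \S16.1). Thus $B$ is free of rank one. \endproof

\section{Smooth group schemes}\label{sec5}

We return to a model $\fG$ of $G$, and fix a prime $p$. Let $\pi:G\to T$ be the maximal toric quotient. Its kernel $G_1$ is the semidirect product of a unipotent and a connected semisimple group. Let $\tilde G_1\to G_1$ be the simply connected cover, with central kernel $\mu$. Over a totally imaginary number field $L$, one has $H^1(L,\tilde G_1)=1$, and $\tilde G_1(L)$ is dense in the group of finite adelic points (\cite{PR}, Theorems 6.6 and 7.12).

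Choose a finite set of primes $S\ni p$ such that the following holds over $\Z[1/S]$. The torus $T$ extends to a torus, and $\pi$ extends to a smooth surjection whose kernel has connected fibres. The cover extends to a finite \'etale isogeny onto that kernel, from a smooth group with connected fibres.

\subsection{Corestriction}
For a finite set of primes $Q$, let $\mu_Q$ be the group of roots of unity of order dividing $\prod_{q\in Q}q$.

\begin{lem}\label{cores}
Let $E\subset E^+$ be finite Galois extensions of $\Q$ with $\mu_e\subset E$, and let $\tau\in\Gal(E^+/E)$. Let $F\subset E$ be a subfield, $P$ a finite $\Gal(E/F)$-module killed by $e$, and $S'$ a finite set of primes. There is a non-empty finite set $Q$ of arbitrarily large primes, with Frobenius conjugate to $\tau$, which has the following property. The corestriction from $L=F(\mu_Q)$ to $F$ kills every class in $H^1(L,P)$ unramified outside $S'\cup Q$.
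\end{lem}

\proof Enlarge $S'$ to contain the divisors of $e$ and the primes ramified in $E^+$. Choose distinct large primes $q',q''$ with Frobenius $\tau$. They are congruent to $1$ modulo $e$. Put $F_1=F(\mu_{q''})$ and $E^*=E^+(\mu_{q'})$. The classes in $H^1(F_1,P)$ unramified outside $S'\cup\{q',q''\}$ form a finite group $\mathcal H$. They all vanish over some finite Galois extension $E'\supset E^*F_1$ of $\Q$.

Consider the elements $\gamma\in\Gal(E'/\Q)$ which induce $\tau$ on $E^+$, the identity on $\mu_{q''}$, and a fixed generator of $\Gal(\Q(\mu_{q'})/\Q)$. They form a coset of $\Gal(E'/E^*F_1)$. For each of them choose a large prime $q_\gamma$ with Frobenius $\gamma$. Let $Q$ consist of $q'$, $q''$ and the $q_\gamma$.

Let $y$ be a class as in the statement, and let $y_1$ be its corestriction to $F_1$. A prime $q=q_\gamma$ splits completely in $EF_1$. Each completion of $L$ above $q$ contains $\Q_q(\mu_q)$ and the unramified extension of degree $q'-1$. So it contains the maximal abelian extension of $\Q_q$ of exponent $e$. The local restriction map on $H^1(\Q_q,\Hom(P,\mu_e))$ is therefore zero. By local duality, so is the local corestriction on $H^1(\cdot,P)$.

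Thus $y_1$ is trivial at every $q_\gamma$, and in particular $y_1\in\mathcal H$. The homomorphism $\Gal(E'/EF_1)\to P$ defined by $y_1$ vanishes on the coset above, hence on $\Gal(E'/E^*F_1)$. So $y_1$ is inflated from $\Gal(E^*F_1/F_1)\cong\Gal(E^*/F)$, and is the restriction of a class over $F$. The corestriction of $y_1$ to $F$ is $q''-1$ times that class, which is zero. \endproof

\subsection{Lifting units}

\begin{prop}\label{lift}
Let $n$ be prime to $S$ and divisible by at least two distinct primes, and put $O=\Z[\zeta_n]$. Let $u\in T(O[1/S])$ be congruent to $1$ modulo $n$. Suppose that for each $v\in S$ we have $u=\pi(x_v)$ with $x_v\in\fG(O\otimes\Z_v)$. Then there are arbitrarily large multiples $n'$ of $n$, prime to $S$, and points $g\in\fG(n')$ with $g\equiv x_p\bmod p$.
\end{prop}

\proof Put $F=\Q(\zeta_n)$. Let $e$ be the exponent of $\mu$, and put $N_0=2e\,|\fG(O/p)|$. Let $K_1\supset F(\mu_e)$ be a finite Galois extension of $\Q$ which splits $T$ and $\mu$. Let $W\subset K_1^*$ be the group generated by the conjugates of the values of the characters of $T$ at $u$. It is finitely generated. It is torsion-free, because its elements are congruent to $1$ modulo two distinct primes.

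By Kummer theory, the image of $\Gal(\overline\Q/K_1)$ in $\prod_{\ell\mid N_0}\Hom(W,\Z_\ell(1))\rtimes\Z_\ell^*$ is open. So for a high power $N$ of $N_0$, there is an automorphism $\tau$ which is trivial on $E=K_1(\mu_N,W^{1/N})$ and acts on $\mu_{NN_0}$ by $1+N$. Put $E^+=E(\mu_{NN_0})$. A large prime $q$ with Frobenius $\tau$ in $E^+$ satisfies
\begin{equation}\label{pow}
(q-1)/N\equiv1\bmod N_0,\qquad u^{(q-1)/N}\equiv1\bmod q .
\end{equation}

Apply Lemma~\ref{cores} to the Cartier dual $\mu^\vee$ of $\mu$, with $S'$ the set of primes in $S$ or dividing $n$. This gives $L_1=F(\mu_{Q_1})$. Apply it again over $L_1$, with $S'\cup Q_1$, extending $\tau$ trivially to $E^+L_1$. This gives $L_2=L_1(\mu_{Q_2})$. Put
\[
n'=n\prod_{q\in Q_1\cup Q_2}q,\qquad d=\prod_{q\in Q_1\cup Q_2}\frac{q-1}{N}.
\]
Then $L_2=\Q(\zeta_{n'})$. By \eqref{pow}, $u^d\equiv1\bmod n'$ and $x_p^d\equiv x_p\bmod p$.

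The fibre $\pi^{-1}(u^d)$ is a $G_1$-torsor over $F$. It has an integral adelic point $\mathbf x$, congruent to $1$ modulo $n'$, with component $x_v^d$ at $v\in S$. Outside $S$ this follows from Lang's theorem and Hensel's lemma. The class of the torsor in $H^2(F,\mu)$ is therefore locally trivial. Poitou--Tate duality pairs the locally trivial classes in $H^2(\cdot,\mu)$ perfectly with those in $H^1(\cdot,\mu^\vee)$, and makes restriction adjoint to corestriction (\cite{NSW}, \S8.6). So the class vanishes over $L_1$. Since $H^1(L_1,\tilde G_1)=1$, the torsor has a point $g_0$ over $L_1$.

Put $\mathbf z=g_0^{-1}\mathbf x$, a finite adelic point of $G_1$ over $L_1$. Let $\cK$ be the compact open group of finite adelic points of $G_1$ over $L_2$ which are integral in $\fG$ and congruent to $1$ modulo $pn'$. Let $\partial$ be the coboundary homomorphism from points of $G_1$ to $H^1(\cdot,\mu)$. By Lang's theorem, $\partial\cK$ contains the unramified classes at all primes outside $S'\cup Q_1\cup Q_2$. So a class $y\in H^1(L_2,\mu^\vee)$ orthogonal to $\partial\cK$ is unramified outside this set, and
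\[
\langle\partial\mathbf z,y\rangle_{L_2}=\langle\partial\mathbf z,{\rm cor}_{L_2/L_1}y\rangle_{L_1}=0 .
\]
By the Poitou--Tate exact sequence, $\partial(\mathbf zk)$ is a global class for some $k\in\cK$. Using $H^1(L_2,\tilde G_1)=1$, we write it as $\partial\gamma_0$ with $\gamma_0\in G_1(L_2)$. Then $\gamma_0^{-1}\mathbf zk$ lifts to an adelic point of $\tilde G_1$. Strong approximation gives $\gamma_1\in G_1(L_2)\cap\gamma_0^{-1}\mathbf z\cK$. The point $g=g_0\gamma_0\gamma_1$ lies in $\mathbf x\cK$, as required. \endproof

\subsection{The main theorem}

\begin{thm}\label{main}
Let $G$ be a connected linear algebraic group over $\Q$. The following conditions are equivalent.
\begin{enumerate}
\item Every smooth affine group scheme over $\Z$ with connected fibres and generic fibre $G$ descends to $\F_1$.
\item $G$ does not have both a non-trivial $\R$-split torus and a non-trivial $\R$-anisotropic torus among its quotients.
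\end{enumerate}
\end{thm}

\proof Proposition~\ref{obs} shows that (1) implies (2). Assume (2), and fix $\fG$, $p$ and $m$. Let $H$ be the Zariski closure of $H_m(p)$. It is a subgroup defined over $\F_p$. By Proposition~\ref{crit}, it suffices to derive a contradiction from $H\ne\fG_{\F_p}$.\smallskip

\noindent\emph{Step 1. Passage to a commutative quotient.}
Any two points of $\fG(\overline\F_p)$ are reductions of points of $\fG(\Z[\zeta_n]\otimes\Z_p)$, for a suitable $n$ as in Proposition~\ref{lift}. The commutator of these lifts lies in the kernel of $\pi$. Proposition~\ref{lift} with $u=1$ and Lemma~\ref{cyc} show that its reduction lies in $H_m(p)$. So $H$ contains the derived group of $\fG_{\F_p}$. Since $\fG_{\F_p}$ is connected, there is a surjection
\[
\alpha:\fG_{\F_p}\longrightarrow A
\]
which kills $H$, where $A$ is either $\bG_a$ or a non-trivial torus over $\F_p$.\smallskip

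\noindent\emph{Step 2. A constraint on units.}
Choose a prime $q_*\equiv-1\bmod8\prod_{v\in S}v$. Every prime of $S$ splits in $k=\Q(\sqrt{-q_*})$. We define a subtorus $T^+\subset\Res_{k/\Q}T$. If $T$ has no non-trivial $\R$-anisotropic quotient, let $T^+=T$. Otherwise $T$ has no non-trivial $\R$-split quotient, and we let $T^+=\{t\mid t\bar t=1\}$. This twist changes the sign of $c$. In both cases $T^+$ has no non-trivial $\R$-anisotropic quotient. Over $\Q_v$, for $v\in S$, it is identified with $T$ by $t\mapsto(t,t^{\pm1})$. Its splitting field $K$ is unramified outside $S\cup\{q_*\}$.

Let $F$ be a real abelian field of conductor $f>1$ prime to $S\cup\{q_*\}$. Let $u\in T^+(F)$ be a unit, that is, a point at which all characters take unit values. Suppose that $u=\pi(x)$ at $p$, with $x\in\fG(O_F\otimes\Z_p)$. Suppose also that $u$ is sufficiently close to $1$ at the other primes of $S$ and at the divisors of $fq_*$. Then Proposition~\ref{lift} applies, with $n=fq_*$ and $x_p=(x,x^{\pm1})$. By Lemma~\ref{cyc}, $\alpha(x)$ is trivial in $A(O_F/p)$.

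Taking $u=1$, we see that $\alpha$ induces a continuous homomorphism
\[
\alpha_F:U(F)=\pi\bigl(\fG(O_F\otimes\Z_p)\bigr)\longrightarrow A(O_F/p)
\]
on a compact open subgroup of $T^+(F\otimes\Q_p)$. All the conditions on $u$ are open, so we obtain the following statement by density.\smallskip

\noindent$(*)$~\emph{Let $e$ belong to the profinite completion of the group of units of $T^+(F)$. Suppose that its image at $p$ lies in $U(F)$, and that it is trivial at the other primes of $S$ and at the divisors of $fq_*$. Then $\alpha_F$ kills its image at $p$.}\smallskip

\noindent\emph{Step 3. Choice of $r$ and $\ell$.}
By Lang's theorem, the group $A_r=\alpha(\fG(\F_{p^r}))$ has index in $A(\F_{p^r})$ bounded independently of $r$. Let $r\equiv-1\bmod8p$ be a large prime.

If $A=\bG_a$, put $\ell=p$. Then $\ell$ is a square modulo $r$, so its order is odd. Moreover $A_r\not\subset A(\F_p)$.

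If $A$ is a torus, let $i$ be the order of an eigenvalue of Frobenius on its character group. Then $\Phi_i(p^r)$ divides $|A(\F_{p^r})|$. By Zsigmondy's theorem there is a prime $\ell$ modulo which $p$ has order $ir$. This prime divides $\Phi_i(p^r)$ and is congruent to $1$ modulo $r$. In particular $\ell>r$. Hence $\ell\notin S\cup\{q_*\}$, and $\ell$ divides neither $[K:\Q]$, nor $|A(\F_p)|$, nor the index of $A_r$.

In both cases Frobenius acts non-trivially on the $\ell$-part of $A_r$. Choose a large prime $q_0\equiv1\bmod r$ modulo which $p$ is not an $r$-th power. Let $F_0$ be the subfield of degree $r$ of $\Q(\zeta_{q_0})$. Then $p$ is inert in $F_0$, and $\alpha_{F_0}$ maps $U(F_0)$ equivariantly onto $A_r$. So for some $\chi\ne1$, with the notation of \S\ref{sec4}, there is an element
\[
a\in U(F_0)\cap B_p(T^+,\Q)
\]
which is not killed by $\alpha_{F_0}$. Choose $s\ge1$ such that $\ell^sB_p(T^+,\Q)\subset\ker\alpha_{F_0}$.\smallskip

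\noindent\emph{Step 4. The contradiction.}
By Lemma~\ref{loc}, $a$ has the form $[y,b]$. Apply Proposition~\ref{units} to $T^+$, with $\Sigma=(S\smallsetminus\{p\})\cup\{q_*,q_0\}$. We obtain an admissible field $F$ and $e\in E(T^+,F)$. Since $p$ splits completely in $F$, the group $U(F_0F)$ and the map $\alpha_{F_0F}$ are products of copies of $U(F_0)$ and $\alpha_{F_0}$. Hence $\ell^sB_p(T^+,F)\subset\ker\alpha_{F_0F}$. So the image of $e$ at $p$ lies in $U(F_0F)$, and $\alpha_{F_0F}$ takes the same non-trivial value on it as on $a$. This contradicts $(*)$ for the field $F_0F$. \endproof

\begin{cor}
Every reductive group scheme over $\Z$ descends to $\F_1$. So does every model of a semisimple group, of a unipotent group, of a split reductive group, or of the unitary group of a Hermitian space over a CM field.
\end{cor}

\proof For a reductive group scheme over $\Z$, the torus $T$ is unramified at every prime, so it is split by Minkowski's theorem. In the remaining cases $T$ is trivial, split or $\R$-anisotropic. \endproof

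The corollary includes the reductive group schemes over $\Z$ with compact group of real points, such as the special orthogonal group of the lattice $E_8$ (cf.\ \cite{Gross}). Every morphism from $\bG_m$ to such a scheme is constant, because a Laurent polynomial which is bounded on $\R^*$ is constant. These schemes therefore have no decomposition into split tori, and the method of \cite{LL} does not reach them.

\section{The group law}\label{sec6}

Theorem~\ref{main} concerns the underlying varieties. The next proposition shows that, apart from tori, it cannot be upgraded to a statement about groups, whatever gadget is chosen.

\begin{prop}\label{law}
Suppose that $\fG=X_\Z$ for an affine variety $X$ over $\F_1$, and that the multiplication of $\fG$ is induced by a morphism of gadgets $X\times X\to X$. Then $G$ is a torus. The same holds over $\F_{1^2}$.
\end{prop}

\proof Each non-empty $\underline X(D)$ is finite and stable under multiplication, so it is a subgroup of $\fG(\Z[D])$. Let $\Theta\subset G(\C)$ be the union of the images of these groups under all characters $D\to\C^*$. Two characters factor through a common character of $D_1\times D_2$. Hence $\Theta$ is a directed union of finite groups.

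The Zariski closure of $\Theta$ is defined over $\Q$. If $f\in\Z[\fG]$ vanishes on it, then $f/n\in\Z[\fG]$ for all $n\geq 1$ by Lemma~\ref{nec}, so $f=0$. Thus $\Theta$ is dense. By the Jordan--Schur theorem it has an abelian subgroup of finite index. So the connected group $G$ is commutative and has dense torsion, and it is a torus.

Over $\F_{1^2}$ the objects are pairs $(D,\epsilon)$ with $\epsilon$ of order two, and one uses the characters sending $\epsilon$ to $-1$. The same proof applies, with $D_1\times D_2$ replaced by its quotient by $(\epsilon_1,\epsilon_2)$. \endproof

We close with the limits of our results. When $G$ has quotient tori of both kinds, we exhibit a model which does not descend, but we do not decide the question for each individual model. Disconnected fibres are not treated. Finally, our gadgets are concentrated in degree zero. The gadgets of \cite{CC} for Chevalley schemes also count points over finite fields and contain the extended Weyl group in lowest degree. We make no such claim here, and for a general model the number of points over $\F_q$ is not a polynomial in $q$.

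\end{document}
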